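\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\|#1\|_{\mathrm{av}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\title{High-Accuracy Distributed Sampling in Polylogarithmically Many\\ Communication Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact distributed first order methods minimize a smooth, strongly convex sum of local costs with messages of $O(d)$ numbers, in a number of rounds that is logarithmic in the accuracy and independent of the dimension $d$. To our knowledge, no such guarantee was available for \emph{sampling} from the corresponding Gibbs distribution. We provide one, up to logarithmic factors. Suppose that the local gradients are Lipschitz and that the target satisfies a log-Sobolev inequality, with condition number $\kappa$. Then a network with spectral gap $1/\chi$ can draw an $\varepsilon$-accurate sample in $\kappa\sqrt{\chi}\,\mathrm{polylog}$ rounds, with $O(d)$ numbers per message plus a logarithmic term. The dependence on $d$, $\varepsilon$ and $\chi$ is optimal up to polylogarithmic factors. We do not discretize time. Instead, we show that one step of an exact continuous-time sampler solves a system of $O(d)$ equations, which is an average of local systems, each close to the identity map. Jakoveti\'c's weighting of the past dual gradient cancels this known identity part, and the resulting primal-dual method solves the system at a linear rate.
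\end{abstract}

\section{Introduction}

\textbf{Context and motivation}. Let each of $N$ networked nodes hold a function $f_i$ on $\Real^d$, and let $f$ be their average. For minimizing $f$ there are \emph{exact} first order methods, such as Extra~\cite{extra}, gradient tracking~\cite{quli,diging}, and their common generalization by Jakoveti\'c~\cite{jak}. On smooth strongly convex problems they send $O(d)$ numbers per message and need $O(\log(1/\varepsilon))$ rounds, whatever the dimension.

Bayesian inference asks for a sample from $\pi\propto e^{-f}$ rather than for its mode. Distributed Langevin methods address this task~\cite{parayil,desgld}, and recent versions are built on the exact methods above~\cite{extrasgld,digingsgld}. Their round counts are nevertheless polynomial in $d$ and $1/\varepsilon$. A dual variable removes the bias caused by the network, but it leaves the bias caused by discretizing time. This leaves the following question open. \emph{Can a network sample from a smooth, well-conditioned target with messages of $O(d)$ numbers, in a number of rounds that is only polylogarithmic in $d/\varepsilon$?}

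\textbf{Contributions}. We answer the question affirmatively (Theorem~\ref{thm:main}). The local functions need only have Lipschitz gradients, and they may be nonconvex.

Our network solver uses the main insight of~\cite{jak}. In a primal-dual method, the primal error drives the dual error through a block $(\cW-I)(\mathcal H-\cB)$. Here $\mathcal H$ is the Jacobian of the local operators, and $\cB$ is a free matrix that sets the weight of a past dual gradient. Any part of $\mathcal H$ that is known in advance can therefore be cancelled.

We turn sampling into a problem in which almost all of $\mathcal H$ is known. We use a Markov process that preserves the target exactly and whose path is determined by $O(d)$ velocity flip times. After a past gradient is subtracted and a constant is added, the flip rates become \emph{affine} in $\nabla f$. The flip times then solve an average of local equations. We prove that the Jacobians of these equations are the identity up to a small error, in a one-sided sense that suffices for the analysis. The choice $\cB=I$ cancels the identity. The same estimate also shows that the process mixes at a rate that does not depend on $d$.

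The result concerns communication only. Local computation is not counted, and we do not claim that the linear dependence on the condition number is optimal.

\textbf{Brief literature review}. Besides the Langevin methods above, distributed samplers include split Gibbs schemes~\cite{vono}, whose splitting bias again leads to polynomial round counts. The federated Zig-Zag sampler~\cite{fedzz} is exact and is the closest earlier distributed method. It spends a round on every flip, while we resolve order $d$ flips together.

A centralized sampler can also be run on a network by averaging each query to high precision. Table~\ref{tab} lists what this yields. High-accuracy gradient samplers need about $\sqrt d$ queries~\cite{fan,altschuler}. More recent work lowers the exponent, e.g.,~\cite{hmcwarm} under further smoothness, and polylogarithmic bounds exist for potentials with strong higher order regularity~\cite{lsv}. We know of no polylogarithmic query bound when only the gradient is Lipschitz. Random walk Metropolis with common proposals sends few numbers but needs about $d$ rounds~\cite{rwm}. Picard iteration on a time grid needs few rounds but long messages~\cite{shenlee,acv}. Reference~\cite{gz} applies Picard iteration to Metropolis chains. It obtains $O(\sqrt d)$ rounds, and $O(1)$ rounds only for a biased approximation of the target.

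\begin{table}[t]
\centering
\caption{Cost for a fixed network and condition number, without logarithmic factors. Rows 2--5 are centralized methods run with repeated averaging, each under its own assumptions.}
\label{tab}
\begin{tabular}{lcc}
\toprule
Method & Rounds & Message length\\
\midrule
Distributed Langevin~\cite{desgld,extrasgld,digingsgld} & $\mathrm{poly}(d/\varepsilon)$ & $d$\\
Gradient samplers~\cite{fan,altschuler} & $\sqrt d$ & $d$\\
Random walk Metropolis~\cite{rwm} & $d$ & $1$\\
Picard, Metropolis~\cite{gz} & $\sqrt d$ & $\sqrt d$\\
Picard, Langevin~\cite{acv} & $1$ & $d^{3/2}\mathrm{poly}(1/\varepsilon)$\\
This paper & $1$ & $d$\\
\bottomrule
\end{tabular}
\end{table}

Several of our ingredients are borrowed. The outer loop is the proximal sampler~\cite{lst,ccsw}. The inner process is the factorized Boomerang sampler~\cite{boomerang}, with excess flip rates as in~\cite{zigzag}. Tuning one chain with the state of a companion chain goes back to~\cite{gilks}, and solving for many steps of a sampler at once is the idea of~\cite{shenlee,acv,gz}. What we add is the formulation in terms of flip times, its dimension-free contraction estimate, and its solution over the network.

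\textbf{Paper organization}. Section~II gives the model and recalls two existing methods. Section~III describes the sampler. Section~IV states and proves the guarantee, Section~V gives lower bounds, and Section~VI concludes. Two auxiliary proofs are in the Appendix.

\textbf{Notation}. The Euclidean and spectral norms are written $\|\cdot\|$, and $\partial_j$ is the $j$-th partial derivative. For a stacked vector $a=(a_1,\dots,a_N)$ we put $\av{a}^2=\frac1N\sum_i\|a_i\|^2$. The all-ones vector is $\mathbf 1$, the Kronecker product is $\otimes$, and $1\{\cdot\}$ is an indicator. The projection of a scalar $s$ onto $[-R,R]$ is $[s]_R$. We write $\cN$ for Gaussian laws, $\KL$ for relative entropy, and $W_2$ for the quadratic Wasserstein distance. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal.

\section{Model and preliminaries}

Subsection~II-A sets out the assumptions. Subsection~II-B recalls the two methods on which we build.

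\subsection{Sampling and network models}

The target is the probability density
\[
\pi(x)\propto e^{-f(x)},\qquad f=\frac1N\sum_{i=1}^N f_i,
\]
where only node $i$ knows $f_i:\Real^d\to\Real$.

\begin{assumption}
Every $\nabla f_i$ is $L$-Lipschitz.
\end{assumption}

\begin{assumption}
For some $\mu\in(0,L]$, the log-Sobolev inequality $\KL(\nu\|\pi)\le\frac1{2\mu}\E_\nu\|\nabla\ln(\nu/\pi)\|^2$ holds for all smooth densities $\nu$.
\end{assumption}

Assumption~2 holds if $f$ is $\mu$-strongly convex~\cite{bgl}. We put $\kappa=L/\mu$. The nodes share a starting point $x^0$, and we put $\zeta=\max_i\|\nabla f_i(x^0)\|/\sqrt L$.

\begin{assumption}
The weight matrix $W$ is symmetric, satisfies $W\mathbf 1=\mathbf 1$, and has $W_{il}=0$ for distinct nodes $i,l$ that are not neighbors. Its eigenvalues on $\mathbf 1^\perp$ lie in $[0,\sigma]$, where $\sigma\in[1/2,1)$.
\end{assumption}

The usual weights on a connected graph satisfy this after $W$ is replaced by $(I+W)/2$. We put $\chi=1/(1-\sigma)$, $\cW=W\otimes I$ and $\cL=I-\cW$.

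In one \emph{round}, every node sends one message to its neighbors. The nodes know $L$, $\mu$, $\sigma$ and upper bounds on $N$ and $\zeta$. They have common randomness (see Remark~\ref{rem:common}).

We also use Chebyshev acceleration~\cite{scaman}. Let $\mathsf C_Q$ be the Chebyshev polynomial of degree $Q=\lceil\sqrt{2\chi}\rceil$, and let
\begin{equation}\label{eq:cheb}
W'=\frac{I+\mathsf C_Q(W/\sigma)}{1+\mathsf C_Q(1/\sigma)} .
\end{equation}
By convexity, $\mathsf C_Q(1/\sigma)\ge1+Q^2(1/\sigma-1)\ge3$. Hence $W'\mathbf 1=\mathbf 1$, and the other eigenvalues of $W'$ lie in $[0,1/2]$. A product with $W'$ takes $Q$ rounds. Our analysis uses only symmetry and these spectral properties, so it applies to $W'$ with $\chi=2$.

\subsection{Review of existing methods}

\textbf{The generalized exact method in~\cite{jak}}. Let $\cF$ stack the local operators $\cF_i$, which in~\cite{jak} are gradients. To find a zero of $\sum_i\cF_i$, the method starts from $u^{(0)}=0$ and iterates
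\begin{align}
\theta^{(k+1)}&=\cW\theta^{(k)}-\alpha\big(\cF(\theta^{(k)})+u^{(k)}\big),\label{eq:primal}\\
u^{(k+1)}&=u^{(k)}-\cL\big(\cF(\theta^{(k)})+u^{(k)}-\cB\theta^{(k)}\big).\label{eq:dual}
\end{align}
The past dual gradient has weight $\cW-\alpha\cB$. The choice $\cB=0$ gives gradient tracking, and $\cB=\cW/\alpha$ gives Extra. For $\cB=bI$, an iteration takes one round, with two vectors per message.

\textbf{The proximal sampler in~\cite{lst}}. We use it with unit step size. For $y\in\Real^d$, let
\[
\nu_y(x)\propto\exp\big(-f(x)-\tfrac12\|x-y\|^2\big).
\]
The sampler alternates $Y_m\sim\cN(X_m,I)$ and $X_{m+1}\sim\nu_{Y_m}$. Under Assumption~2, Theorem~3 of~\cite{ccsw} gives
\begin{equation}\label{eq:prox}
\KL(X_m\|\pi)\le(1+\mu)^{-2m}\,\KL(X_0\|\pi),
\end{equation}
where a random vector stands for its law. This rate does not involve $d$. The difficulty is to draw from $\nu_y$.

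\section{The proposed method}

Subsection~III-A defines the method. Subsection~III-B explains the choice of $\cB$, and Subsection~III-C identifies the process that the method simulates.

\subsection{The proposed method and its relation with existing algorithms}

Given a positive integer $\ell$, set
\begin{gather*}
\beta=10^{-6}\ell^{-2},\qquad \lambda=1/25,\qquad R=\sqrt{32\ell},\\
\rho=R\sqrt\ell,\qquad K=\lceil8\chi\ell\rceil .
\end{gather*}
We rescale space, replacing $f_i(x)$ by $f_i(\sqrt{\beta/L}\,x)$. This leaves $\kappa$ and $\zeta$ unchanged. Except where we refer to the original units, from now on
\[
L=\beta,\qquad \mu=\beta/\kappa .
\]

\textbf{Paths}. The basic step is called a \emph{block}. Its common randomness is a vector $p\sim\cN(0,I)$ and, independently for each coordinate $j$, the points $S_{j1}<\dots<S_{jn_j}$ of a Poisson process of rate $\lambda$ on $[0,3/2]$. Let $n=\sum_jn_j$.

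The unknown of a block is $\theta=(c,\rho T)\in\Real^d\times\Real^n$. It consists of a center $c$ and one flip time $T_{jr}$ for each point $S_{jr}$. Given any such $\theta$ and a start $x\in\Real^d$, define for $t\in[0,1]$
\begin{gather}
v_j(t)=(-1)^{|\{r:\,T_{jr}\le t\}|},\qquad \varphi_j(t)=\int_0^tv_j(s)\,ds,\nonumber\\
z_j(t)=c_j+(x_j-c_j)\cos\varphi_j(t)+p_j\sin\varphi_j(t).\label{eq:path}
\end{gather}
We write $z(t;\theta,x)$ for this path. The times $T_{jr}$ need not be ordered or lie in $[0,1]$.

\textbf{Local operators}. Node $i$ holds a vector $y_i$, a start, and an \emph{anchor}. For a start $x$ and an anchor $x'$, let
\[
g_i(t)=\nabla f_i(z(t;\theta,x))-\nabla f_i(x'),
\]
with coordinates $g_{ij}(t)$, and define
\begin{gather}
[\Psi_i]_{jr}=S_{jr}-\frac1{2\lambda}\int_0^1 1\{t\le T_{jr}\}\,[\dot z_j(t)]_R\,g_{ij}(t)\,dt,\label{eq:psi}\\
\Phi_i(\theta;x,x')=\big(y_i-\nabla f_i(x'),\ \rho\Psi_i\big).\label{eq:phi}
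\end{gather}
Node $i$ can evaluate $\Phi_i$ without communication.

\textbf{One block}. Node $i$ enters with a start $x_i$ and an anchor $x_i'$.
\begin{enumerate}
\item Draw $p$ and $S$. If $n>d+\ell$, return $x_i$.
\item Run $2K$ iterations of \eqref{eq:primal}--\eqref{eq:dual} from $\theta_i^{(0)}=(y_i,\rho S)$, with
\[
\cF_i(\theta)=\theta-\Phi_i(\theta;x_i,x_i'),\quad \alpha=\tfrac12,\quad \cB=I .
\]
\item Return $z(1;\bar\theta_i,x_i)$, where $\bar\theta_i=\frac1K\sum_{k=K}^{2K-1}\theta_i^{(k)}$.
\end{enumerate}

\textbf{Inner loop}. Set $x_i^{(0)}=x_i^{(1)}=y_i$. For $s=1,\dots,6\ell-1$, let $x_i^{(s+1)}$ be the output of a fresh block with start $x_i^{(s-1)}$ and anchor $x_i^{(s)}$. Return $x_i^{(6\ell)}$.

\textbf{Outer loop}. All nodes set $x_i$ equal to one common draw from $\cN(x^0,\beta^{-1}I)$. They then repeat the following $m_\star=\lceil\kappa\ell/\beta\rceil$ times. Draw a common $\xi\sim\cN(0,I)$, set $y_i=x_i+\xi$, and replace $x_i$ by the output of the inner loop. The final $x_i$ is the sample of node $i$.

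Thus the outer loop imitates the proximal sampler. In contrast with~\cite{extrasgld,digingsgld}, no noise is injected into the exact method. It serves as an equation solver, and it runs after the randomness of the block has been drawn.

\subsection{Further insights into the proposed method and parameter tuning}

Let $\Phi(\theta)$ stack the vectors $\Phi_i(\theta_i;x_i,x_i')$. Let $\Phi^\star=(\Phi_1^\star,\dots,\Phi_N^\star)$ be any stacked vector, and let $\theta^\star$ be the average of its components. Define
\begin{gather*}
e_\theta^{(k)}=\theta^{(k)}-\mathbf 1\otimes\theta^\star,\qquad
e_u^{(k)}=u^{(k)}-\Phi^\star+\mathbf 1\otimes\theta^\star,\\
\delta^{(k)}=\Phi(\theta^{(k)})-\Phi^\star .
\end{gather*}
The next lemma is the counterpart of Lemma~3 in~\cite{jak}.

\begin{lemma}\label{lem:rec}
For $\cB=bI$, every $e_u^{(k)}$ has zero network average, and
\[
\begin{bmatrix}e_\theta^{(k+1)}\\ e_u^{(k+1)}\end{bmatrix}
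=\begin{bmatrix}\cW-\alpha I&-\alpha I\\ (b-1)\cL&\cW\end{bmatrix}
\begin{bmatrix}e_\theta^{(k)}\\ e_u^{(k)}\end{bmatrix}
+\begin{bmatrix}\alpha\delta^{(k)}\\ \cL\delta^{(k)}\end{bmatrix}.
\]
\end{lemma}
\begin{IEEEproof}
Substitute $\cF(\theta^{(k)})+u^{(k)}=e_\theta^{(k)}+e_u^{(k)}-\delta^{(k)}$ into \eqref{eq:primal}--\eqref{eq:dual}, and use $\cL(\mathbf 1\otimes\theta^\star)=0$. The average of $e_u^{(0)}$ is zero, and \eqref{eq:dual} preserves averages.
\end{IEEEproof}

With $b=1$ the lower left block vanishes. The primal error then reaches the dual error only through $\delta^{(k)}$, which we show to be small. This allows a step size that does not depend on the network, with $O(\chi\ell)$ iterations per block.

Gradient tracking is slower at this step size, even when $\delta^{(k)}=0$. For $b=0$, $\alpha=1/2$ and an eigenvalue $w<1$ of $W$, the characteristic polynomial is $(s-w)^2+(s-1)/2$. It has a root in $[1-2(1-w)^2,1)$, so the time scale is $\chi^2$ rather than $\chi$.

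\subsection{Interpretation as an exact Markov process}

Let $y=\frac1N\sum_iy_i$. For an anchor $x'$, put
\[
c=y-\nabla f(x'),\qquad h(z)=f(z)-\nabla f(x')^\top z .
\]
Then $\nu_y(z)\propto\exp(-h(z)-\frac12\|z-c\|^2)$, for every choice of $x'$.

The \emph{ideal block} with start $x$ and anchor $x'$ is the following process $(z(t),q(t))$, $t\in[0,1]$. It starts at $(x,p)$ and follows $\dot z=q$, $\dot q=-(z-c)$. In addition, $q_j$ changes sign at rate $\Lambda(a_j)$, where
\[
a_j=q_j\,\partial_jh(z),\qquad \Lambda(a)=\tfrac a2+\max\{\lambda,\tfrac{|a|}2\}\ge0 .
\]
The radii $R_j=((z_j-c_j)^2+q_j^2)^{1/2}$ are conserved, so the rates stay bounded along each path. We realize the process by a random time change~\cite[Ch.~6]{ek}. Extend the Poisson processes to $[0,\infty)$, and let the $r$-th flip of $q_j$ occur when $\lambda^{-1}\int_0^t\Lambda(a_j)\,ds$ reaches $S_{jr}$. The path $z(t)$ then has the form \eqref{eq:path}. The following lemma is proved in the Appendix.

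\begin{lemma}\label{lem:inv}
If $(x,x')\sim\nu_y\otimes\nu_y$ is independent of $(p,S)$, then $(z(t),x')\sim\nu_y\otimes\nu_y$ for every $t\in[0,1]$.
\end{lemma}

As long as $|a_j|\le2\lambda$, the rate equals $\lambda+a_j/2$. It is then an average of local terms, and its time integral leads to \eqref{eq:psi}.

The anchor is what keeps all the $a_j$ small. A coordinate of $\nabla f(z)-\nabla f(x')$ has size about $\beta$ when $z$ and $x'$ are independent samples. If $x'$ were the mode, it could be as large as $\beta\sqrt d$.

\section{Convergence rate analysis}

Subsection~IV-A states the guarantee. Subsection~IV-B studies the ideal block, and Subsection~IV-C compares the method with it.

\subsection{Polylogarithmic round complexity: Statement of the result}

\begin{theorem}\label{thm:main}
There is a universal constant $C_0$ with the following property. Let Assumptions~1--3 hold, let $\varepsilon\in(0,1)$, and set
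\[
Z=\kappa Nd\,(2+\zeta)/\varepsilon,\qquad \ell=\lceil C_0\ln Z\rceil .
\]
Then the outputs $x_1,\dots,x_N$ can be coupled with $X\sim\pi$ so that, in the original units,
\begin{equation}\label{eq:main}
\Prob\Big(\max_i\|x_i-X\|>\varepsilon/\sqrt L\Big)\le\varepsilon .
\end{equation}
Every message contains at most $4d+2\ell$ numbers. The number of rounds is $O(\kappa\chi\ell^5)$ with the matrix $W$, and
\[
O\big(\kappa\sqrt\chi\,\ell^5\big)
\]
with the matrix $W'$ in \eqref{eq:cheb}. The guarantee persists if $\Phi(\theta^{(k)})$ is perturbed, separately in \eqref{eq:primal} and \eqref{eq:dual}, by vectors of $\av{\cdot}$-norm at most $e^{-\ell}$ that depend only on the run so far.
\end{theorem}

\begin{remark}\label{rem:metrics}
The same orders hold if each node must be within $\varepsilon$ of $\pi$ in total variation, or within $\varepsilon/\sqrt\mu$ in $W_2$. The proof is in the Appendix.
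\end{remark}

\begin{remark}
The messages may be rounded. Form each product $\cW a$ as $a-\cL\tilde a$, where $\tilde a$ is the rounded message. The rounding errors then act as the perturbations allowed in the theorem. With $W'$, the errors in the three-term recursion have zero network average. On that subspace they are multiplied by Chebyshev polynomials of the second kind, of norm at most $Q$. In both cases an absolute precision of $e^{-\ell}/\mathrm{poly}(d,\ell,\chi)$ suffices.
\end{remark}

\begin{remark}\label{rem:common}
The common randomness does not depend on the data, and it amounts to $O(d+\ell)$ numbers per block. One node can therefore draw it and flood it ahead of use. This changes the message length by a constant factor and adds the graph diameter to the number of rounds.
\end{remark}

\begin{remark}
The integrals \eqref{eq:psi} can be computed by quadrature, since the theorem tolerates errors. For general $f_i$ this takes a number of local gradient evaluations that grows with $d$ and $1/\varepsilon$. The theorem therefore does not improve on known query bounds. We have not optimized the constants or the power of $\ell$.
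\end{remark}

\subsection{Setting up analysis and preliminary Lemmas}

We use two standard consequences of a log-Sobolev inequality with constant $\mu_0$ for a law $\nu$; see~\cite[Chs.~5 and~9]{bgl}. First, $W_2(\nu',\nu)^2\le2\KL(\nu'\|\nu)/\mu_0$ for every law $\nu'$. Second, every $L_0$-Lipschitz function $G$ satisfies
\begin{equation}\label{eq:conc}
\nu(G-\E_\nu G\ge s)\le e^{-\mu_0s^2/(2L_0^2)},\qquad s\ge0 .
\end{equation}
The potential of $\nu_y$ is $(1-\beta)$-strongly convex. Hence \eqref{eq:conc} holds for $\nu_y\otimes\nu_y$ with $\mu_0=1/2$.

Call an ideal block \emph{good} if the following three conditions hold.
\begin{itemize}
\item[(a)] $R_j\le R$ for all $j$.
\item[(b)] $|\partial_jf_i(z(t))-\partial_jf_i(x')|\le\beta R$ for all $i,j$ and $t\in[0,1]$.
\item[(c)] $n_j\le\ell$ for all $j$, and $n\le d+\ell$.
\end{itemize}

\begin{lemma}\label{lem:good}
In the setting of Lemma~\ref{lem:inv}, the block is good with probability at least $1-13Nd^{3/2}e^{-\ell}$.
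\end{lemma}
\begin{IEEEproof}
We have $x_j-c_j=x_j-y_j+\partial_jf(x')$, which is a $\sqrt2$-Lipschitz function of $(x,x')$. Its mean equals that of $x_j-y_j+\partial_jf(x)$, which is zero by integration by parts. By \eqref{eq:conc},
\[
\Prob(|x_j-c_j|>R/2)\le2e^{-R^2/32}=2e^{-\ell}.
\]
The same bound holds for $p_j$. So (a) fails with probability at most $4de^{-\ell}$.

Take a grid of at most $3\sqrt d$ times in $[0,1]$ such that every $t$ is within $1/(2\sqrt d)$ of the grid. At a grid time, $(z(t),x')\sim\nu_y\otimes\nu_y$ by Lemma~\ref{lem:inv}. The difference in (b) is a centered, $\sqrt2\beta$-Lipschitz function of this pair. Its absolute value therefore exceeds $\beta R/2$ with probability at most $2e^{-\ell}$. Under (a), $\|\dot z\|\le R\sqrt d$, so moving to the nearest grid time changes the difference by at most $\beta R/2$. Thus the probability that (a) holds and (b) fails is at most $6Nd^{3/2}e^{-\ell}$.

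Finally, $n_j$ is Poisson with mean $0.06$, so $\E e^{n_j}\le e^{0.11}$. Markov's inequality gives $\Prob(n_j>\ell)\le2e^{-\ell}$ and $\Prob(n>d+\ell)\le e^{-\ell}$. Adding the bounds proves the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:fixed}
For a good block there is a vector $\theta^\star=(c,\rho T)$ such that $z(\cdot\,;\theta^\star,x)$ is the ideal path and the vectors $\Phi_i^\star=\Phi_i(\theta^\star;x,x')$ have average $\theta^\star$. At $\theta^\star$, every entry of every $\Psi_i-S$ has absolute value at most $1/2$.
\end{lemma}
\begin{IEEEproof}
By (a) and (b), $|a_j|\le\beta R^2\le\lambda$ on $[0,1]$. Hence $\Lambda(a_j)/\lambda=1+a_j/(2\lambda)\in[1/2,3/2]$. The map
\[
A_j(t)=t+\frac1{2\lambda}\int_0^11\{s\le t\}\,a_j(s)\,ds
\]
is thus an increasing bijection of $\Real$, and $A_j(1)\le3/2$.

Put $T_{jr}=A_j^{-1}(S_{jr})$ for $r\le n_j$. The flips of $q_j$ in $[0,1]$ occur exactly at those $T_{jr}$ that are at most~$1$. So \eqref{eq:path} is the ideal path, and $\dot z_j=q_j$.

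By (a), the projection in \eqref{eq:psi} is inactive, and $\frac1N\sum_iq_jg_{ij}=a_j$. The average of $[\Psi_i]_{jr}$ is therefore $S_{jr}-(A_j(T_{jr})-T_{jr})=T_{jr}$. The average of $y_i-\nabla f_i(x')$ is $c$. The last claim follows from $\beta R^2/(2\lambda)\le1/2$.
\end{IEEEproof}

\subsection{Intermediate Lemmas and proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:lip} is the central estimate. It compares \emph{arbitrary} arguments with those of a good ideal block, so we never need the iterates of the method to be typical. Lemma~\ref{lem:solver} treats the network, and Lemma~\ref{lem:inner} treats the inner loop.

Let $C$ be the diagonal matrix with $C_{jj}=\cos1$ if $n_j=0$, and $C_{jj}=1$ otherwise.

\begin{lemma}\label{lem:lip}
Consider a good block, with $\theta^\star$ and $\Phi_i^\star$ as in Lemma~\ref{lem:fixed}. For all $\hat\theta$, $\hat x$, $\hat x'$ and all $i$,
\begin{multline}\label{eq:lip}
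\|\Phi_i(\hat\theta;\hat x,\hat x')-\Phi_i^\star\|\\
\le\tfrac1{250}\big(\|\hat\theta-\theta^\star\|+\|\hat x-x\|+\|\hat x'-x'\|\big),
\end{multline}
and
\begin{equation}\label{eq:end}
\|z(1;\hat\theta,\hat x)-z(1)\|\le\|C(\hat x-x)\|+\sqrt5\,\|\hat\theta-\theta^\star\| .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Hats mark quantities built from $\hat\theta=(\hat c,\rho\hat T)$, $\hat x$ and $\hat x'$. In particular, $\hat q$ is the derivative of $\hat z$. Put
\[
\tau_j=\sum_r|\hat T_{jr}-T_{jr}|,\qquad
D_j=|\hat x_j-x_j|+|\hat c_j-c_j|+R\tau_j .
\]
By (c) and the Cauchy--Schwarz inequality, $R\|\tau\|\le\rho\|\hat T-T\|$. Hence
\begin{equation}\label{eq:D}
\|D\|\le\|\hat x-x\|+\sqrt2\,\|\hat\theta-\theta^\star\| .
\end{equation}

\emph{Positions.} The signs $\hat v_j(t)$ and $v_j(t)$ can differ only if $t$ lies between $T_{jr}$ and $\hat T_{jr}$ for some $r$. Thus $\int_0^1|\hat v_j-v_j|\,dt\le2\tau_j$, and $|\hat\varphi_j-\varphi_j|\le2\tau_j$ on $[0,1]$.

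Let $w_j(\varphi)=(x_j-c_j)\cos\varphi+p_j\sin\varphi$. By (a), $|w_j'|\le R$ and $|w_j''|\le R$. From \eqref{eq:path},
\begin{multline*}
\hat z_j-z_j=(\hat x_j-x_j)\cos\hat\varphi_j+(\hat c_j-c_j)(1-\cos\hat\varphi_j)\\
+w_j(\hat\varphi_j)-w_j(\varphi_j).
\end{multline*}
Since $|\hat\varphi_j|\le1$, this gives
\[
|\hat z_j-z_j|\le|\hat x_j-x_j|\cos\hat\varphi_j+|\hat c_j-c_j|+2R\tau_j\le2D_j .
\]
If $n_j=0$, then $\hat\varphi_j(1)=1$. Taking norms at $t=1$, and using $\|\hat c-c\|+2\rho\|\hat T-T\|\le\sqrt5\|\hat\theta-\theta^\star\|$, proves \eqref{eq:end}.

\emph{Velocities.} Similarly,
\begin{multline*}
\hat q_j-q_j=-\hat v_j\big((\hat x_j-x_j)-(\hat c_j-c_j)\big)\sin\hat\varphi_j\\
+\hat v_j\big(w_j'(\hat\varphi_j)-w_j'(\varphi_j)\big)+(\hat v_j-v_j)\,w_j'(\varphi_j).
\end{multline*}
Therefore $\int_0^1|\hat q_j-q_j|\,dt\le4D_j$.

\emph{Integrals.} Fix $j,r$, and let $\iota=1\{t\le T_{jr}\}$ and $\hat\iota=1\{t\le\hat T_{jr}\}$. The integrands in \eqref{eq:psi} differ by
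\[
\hat\iota\,[\hat q_j]_R(\hat g_{ij}-g_{ij})+\hat\iota\,([\hat q_j]_R-q_j)\,g_{ij}+(\hat\iota-\iota)\,q_jg_{ij}.
\]
We have $|q_j|\le R$ and $|g_{ij}|\le\beta R$ by (a) and (b). Also $|[\hat q_j]_R-q_j|\le|\hat q_j-q_j|$ and $\int_0^1|\hat\iota-\iota|\,dt\le\tau_j$. Hence
\[
2\lambda\,\big|[\hat\Psi_i-\Psi_i]_{jr}\big|\le R\int_0^1|\hat g_{ij}-g_{ij}|\,dt+5\beta RD_j .
\]
Now take the Euclidean norm over $(j,r)$. There are at most $\ell$ indices $r$ for each $j$. All coordinates of the gradient at time $t$ are evaluated at one point, so Assumption~1 gives
\[
\|\hat g_i(t)-g_i(t)\|\le\beta\big(2\|D\|+\|\hat x'-x'\|\big),
\]
with no factor depending on $d$. By Minkowski's integral inequality,
\[
2\lambda\|\hat\Psi_i-\Psi_i\|\le\rho\beta\big(7\|D\|+\|\hat x'-x'\|\big).
\]
The first components in \eqref{eq:phi} differ by at most $\beta\|\hat x'-x'\|$. Together with \eqref{eq:D} and $7\sqrt2<10$, this proves \eqref{eq:lip} with the constant $5\rho^2\beta/\lambda=4000\,\ell^2\beta=1/250$.
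\end{IEEEproof}

\begin{lemma}\label{lem:solver}
In the setting of Lemma~\ref{lem:rec}, let $b=1$ and $\alpha=1/2$. Suppose that, for some $\omega\ge0$ and all $k$,
\[
\av{\delta^{(k)}}\le\tfrac15\av{e_\theta^{(k)}}+\omega .
\]
The two rows of the recursion may use different vectors $\delta^{(k)}$, provided that both obey this bound. Then
\[
\av{\bar\theta-\mathbf 1\otimes\theta^\star}\le e^{-\ell}\big(\av{e_\theta^{(0)}}+\av{e_u^{(0)}}\big)+6\omega .
\]
\end{lemma}
\begin{IEEEproof}
Write $A_k=\av{e_\theta^{(k)}}^2$ and $B_k=\av{e_u^{(k)}}^2$. The squared norm of each $\delta^{(k)}$ is at most $\Delta_k=\frac2{25}A_k+2\omega^2$. Since $\|\cW-\frac12I\|\le\frac12$, the first row gives
\[
A_{k+1}\le\tfrac12A_k+B_k+\Delta_k .
\]

Let $P_k=\frac1N(e_u^{(k)})^\top\cL^\dagger e_u^{(k)}$, where $\cL^\dagger$ is the pseudoinverse. As $e_u^{(k)}$ has zero average, $P_k\le\chi B_k$. For $w\in[0,1)$ and real $s,t$, convexity gives
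\[
\frac{(ws+(1-w)t)^2}{1-w}\le\frac{s^2}{1-w}-s^2+t^2 .
\]
Because $b=1$, the second row reads $e_u^{(k+1)}=\cW e_u^{(k)}+(I-\cW)\delta^{(k)}$. Applying the inequality in an eigenbasis of $\cW$ yields $P_{k+1}\le P_k-B_k+\Delta_k$.

Hence $V_k=A_k+2P_k$ satisfies
\begin{equation}\label{eq:lyap}
V_{k+1}\le V_k-\tfrac14A_k-B_k+6\omega^2 .
\end{equation}
Since $V_k\le4\chi(\frac14A_k+B_k)$ and $K\ge8\chi\ell$, we obtain $V_K\le e^{-2\ell}V_0+24\chi\omega^2$. Summing \eqref{eq:lyap} over $K\le k<2K$ then gives
\[
\frac1K\sum_{k=K}^{2K-1}A_k\le\frac{4V_K}K+24\omega^2\le\frac{e^{-2\ell}V_0}{2\chi}+36\omega^2 .
\]
The claim follows from $V_0\le2\chi(A_0+B_0)$ and Jensen's inequality.
\end{IEEEproof}

\begin{lemma}\label{lem:inner}
Let $M\ge\rho\sqrt{d\ell}$. Fix $y_1,\dots,y_N$ with average $y$, and suppose that $\|y_i-y\|\le M$ and $\|\nabla f_i(y)\|\le M$ for all $i$. Then the outputs of the inner loop can be coupled with $X\sim\nu_y$ so that
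\[
\Prob\Big(\max_i\|x_i^{(6\ell)}-X\|>e^{-\ell/2}\Big)\le12000\,NM^3e^{-\ell}.
\]
\end{lemma}
\begin{IEEEproof}
Draw $X^{(0)},X^{(1)}$ independently from $\nu_y$. Let $X^{(s+1)}$ be the endpoint of the ideal block with start $X^{(s-1)}$ and anchor $X^{(s)}$, driven by the same $(p,S)$ as block $s$ of the method. By Lemma~\ref{lem:inv} and induction, $(X^{(s)},X^{(s+1)})\sim\nu_y\otimes\nu_y$ for all $s$. We take $X=X^{(6\ell)}$.

Let $U$ be the potential of $\nu_y$. It is $\frac12$-strongly convex, $\nabla U(y)=\nabla f(y)$, and $\E[\nabla U(X)^\top(X-y)]=d$. So $\frac12\E\|X-y\|^2\le d+M\,\E\|X-y\|$, which gives
\begin{equation}\label{eq:moment}
(\E\|X^{(s)}-y\|^2)^{1/2}\le2M+\sqrt{2d}\le3M .
\end{equation}

Let $\mathcal E_s$ be the event that ideal blocks $1,\dots,s-1$ are good. Put
\[
\Delta^{(s)}=x^{(s)}-\mathbf 1\otimes X^{(s)},\qquad
E_s=\big(\E[1\{\mathcal E_s\}\av{\Delta^{(s)}}^2]\big)^{1/2}.
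\]
By \eqref{eq:moment}, $E_0\le4M$ and $E_1\le4M$.

Suppose that block $s$ is good, and take $\theta^\star,\Phi^\star$ from Lemma~\ref{lem:fixed}. That lemma, together with $n\le d\ell$, shows that
\[
\|\Phi_i^\star-(y,\rho S)\|\le\tfrac52M+\beta\|X^{(s)}-y\|=:M' .
\]
The same bound holds for the average $\theta^\star$. Hence $\av{e_\theta^{(0)}}\le M+M'$. Also $\av{e_u^{(0)}}\le M'$, because subtracting the average does not increase $\av{\cdot}$.

By \eqref{eq:lip}, Lemma~\ref{lem:solver} applies with
\[
\omega=\tfrac1{250}\big(\av{\Delta^{(s-1)}}+\av{\Delta^{(s)}}\big)+e^{-\ell},
\]
where the last term covers the perturbations allowed in Theorem~\ref{thm:main}. Then \eqref{eq:end} gives
\[
\av{\Delta^{(s+1)}}\le\av{(I\otimes C)\Delta^{(s-1)}}+\sqrt5\big(e^{-\ell}(M+2M')+6\omega\big).
\]

The matrix $C$ of block $s$ is independent of $\Delta^{(s-1)}$ and $\mathcal E_s$, and $\E C_{jj}^2\le\cos^21+0.06\le0.36$. By \eqref{eq:moment}, the $L^2$ norm of $M+2M'$ is at most $7M$. We multiply by $1\{\mathcal E_{s+1}\}\le1\{\mathcal E_s\}$ and take $L^2$ norms. Since $M\ge1$,
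\begin{align*}
E_{s+1}&\le0.6E_{s-1}+\tfrac{6\sqrt5}{250}(E_{s-1}+E_s)+13\sqrt5Me^{-\ell}\\
&\le0.71\max\{E_{s-1},E_s\}+30Me^{-\ell}.
\end{align*}
By induction, $E_s\le4M(0.71)^{\lfloor s/2\rfloor}+104Me^{-\ell}$. As $0.71^3<1/e$, we get $E_{6\ell}\le108Me^{-\ell}$.

By Lemma~\ref{lem:good} and Markov's inequality, the probability in the statement is at most
\[
78\,\ell Nd^{3/2}e^{-\ell}+108^2NM^2e^{-\ell}.
\]
The claim follows because $M^3\ge78\,\ell d^{3/2}$ and $M\ge1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The method makes fewer than $m_\star\cdot6\ell\cdot2K=O(\kappa\chi\ell^5)$ iterations of \eqref{eq:primal}--\eqref{eq:dual}. Each of them sends two vectors of length $d+n\le2d+\ell$. With $W'$, the factor $\chi$ becomes $2$ and each iteration takes $Q$ rounds. This proves the statements on cost.

\emph{The exact chain.} Let $(X_m,Y_m)$ be the proximal sampler started at $X_0\sim\cN(x^0,\beta^{-1}I)$. By Assumptions~1 and~2,
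\begin{align*}
H_0:=\KL(X_0\|\pi)&\le\tfrac{\kappa}{2\beta}\,\E\|\nabla f(X_0)-\beta(X_0-x^0)\|^2\\
&\le\kappa(\zeta^2+4d).
\end{align*}
In particular, $H_0\le\kappa H_0\le Z^2$. By \eqref{eq:prox}, $W_2(X_m,\pi)\le\sqrt{2\kappa H_0/\beta}$ for all $m$. The triangle inequality for $W_2$ then gives
\[
(\E\|Y_m-x^0\|^2)^{1/2}\le\sqrt d+\sqrt{d/\beta}+2Z\sqrt{2/\beta}.
\]
We have $\|\nabla f_i(Y_m)\|\le\sqrt\beta\,\zeta+\beta\|Y_m-x^0\|$. So the $L^2$ norm of $\max_i\|\nabla f_i(Y_m)\|$ is at most $4\sqrt\beta Z\le Z$.

Put $M=e^{\ell/10}$. For large $C_0$ we have $M\ge\rho\sqrt{d\ell}$. By Markov's inequality,
\begin{equation}\label{eq:grad}
\Prob\Big(\max_i\|\nabla f_i(Y_m)\|>M\Big)\le Z^2e^{-\ell/5}.
\end{equation}

\emph{The coupling.} We construct the exact chain jointly with the method. Let $X_0$ be the common initial draw. Call stage $m$ \emph{successful} if, after $m$ outer iterations, $\max_i\|x_i-X_m\|\le e^{-\ell/2}$. Stage $0$ is successful.

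Suppose that stage $m$ is successful, and condition on the past. The average $y$ of the $y_i$ has law $\cN(\bar x,I)$, where $\bar x$ is the average of the $x_i$. This law is within $e^{-\ell/2}$ of $\cN(X_m,I)$ in total variation. We may therefore draw $Y_m\sim\cN(X_m,I)$ so that $Y_m=y$ except with probability $e^{-\ell/2}$. Moreover, $\|y_i-y\|\le2e^{-\ell/2}\le M$.

If $Y_m=y$ and $\max_i\|\nabla f_i(Y_m)\|\le M$, we take $X_{m+1}$ from Lemma~\ref{lem:inner}. In every other case, including after an unsuccessful stage, the exact chain continues with fresh randomness. Both processes have the correct laws.

By \eqref{eq:grad} and Lemma~\ref{lem:inner}, stage $m_\star$ is successful except with probability at most
\[
m_\star\big(e^{-\ell/2}+Z^2e^{-\ell/5}+12000\,Ne^{-7\ell/10}\big).
\]
By \eqref{eq:prox}, $\KL(X_{m_\star}\|\pi)\le e^{-m_\star\beta/\kappa}H_0\le Z^2e^{-\ell}$. Pinsker's inequality allows us to draw $X\sim\pi$ that equals $X_{m_\star}$ except with probability $Ze^{-\ell/2}$.

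The total failure probability is $O(\ell^3Z^3e^{-\ell/5})$. Since $Z\ge2$ and $\ell\ge C_0\ln Z$, it is at most $1/Z\le\varepsilon$ for a large universal $C_0$. Outside the failure event, the error in the original units is at most $\sqrt{\beta/L}\,e^{-\ell/2}\le\varepsilon/\sqrt L$.
\end{IEEEproof}

\section{Lower bounds}

A Gaussian example shows that the factors $\sqrt\chi$ and $d$ cannot be removed. In this Section we use the original units.

Take a path of $N\ge2$ nodes, and let $W$ be the identity minus a quarter of its Laplacian. Then $\chi=\Theta(N^2)$. For $a\in\{-1,1\}^d$, let
\[
f_1(x)=\tfrac12\|x\|^2-Na^\top x,\qquad f_i(x)=\tfrac12\|x\|^2\quad(i\ge2).
\]
Here $L=\mu=1$ and $\pi=\cN(a,I)$.

\begin{lemma}
Suppose that a method satisfies \eqref{eq:main} with $\varepsilon=1/10$ for every $a$. Then it uses $\Omega(\sqrt\chi)$ rounds. If its messages are bit strings, it sends $\Omega(d)$ bits over every link.
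\end{lemma}
\begin{IEEEproof}
Draw $a$ uniformly. The sign of the $j$-th output coordinate at node $N$ equals $a_j$ with probability at least
\[
\Prob(\cN(1,1)>0.1)-0.1>0.7 .
\]
With fewer than $N-1$ rounds this output is independent of $a$, which is a contradiction.

The $a_j$ are independent. By Fano's inequality, the output carries at least $d/10$ bits of information about $a$. Given the randomness of the method, it is a function of the transcript on any one link. That transcript therefore has conditional entropy at least $d/10$ bits.
\end{IEEEproof}

For bounded $\kappa$, Theorem~\ref{thm:main} thus has the optimal number of rounds and the optimal message length, up to polylogarithmic factors. On a path it attains both at once.

\section{Conclusion}

We showed that a network can sample from a smooth, well-conditioned target with essentially the communication that it needs to find the mode. The flip times of an exact Markov process solve an average of local equations. The dominant part of these equations is known, and the past dual gradient weighting of~\cite{jak} removes it from the dual error dynamics.

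Two questions remain. Optimization needs only about $\sqrt{\kappa\chi}$ rounds~\cite{scaman}, and we do not know whether log-concave sampling can attain this with messages of $O(d)$ numbers. We also do not know whether the number of local gradient evaluations can be made polylogarithmic.

\section*{Appendix}

\subsection{Proof of Lemma~\ref{lem:inv}}

Condition on $x'$, which fixes $c$ and $h$. It suffices to show that the process preserves $\nu_y\otimes\cN(0,I)$.

Write $(z_j-c_j,q_j)=R_j(\sin\psi_j,\cos\psi_j)$, and condition also on the conserved radii. The conditional law of $\psi$ on the torus has density proportional to $e^{-h(z)}$. The flow is $\dot\psi_j=1$, and $\partial h/\partial\psi_j=a_j$. The flip of $q_j$ is a reflection $F_j$ of the torus. It preserves Lebesgue measure and $z$, and it changes the sign of $a_j$.

The generator is
\[
\mathcal AG=\sum_j\Big(\frac{\partial G}{\partial\psi_j}+\Lambda(a_j)\,(G\circ F_j-G)\Big).
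\]
The rates are continuous, so $\mathcal A$ is a bounded perturbation of the generator of a translation group. Hence the $C^1$ functions form a core. For such $G$, integration by parts gives
\[
\int\frac{\partial G}{\partial\psi_j}\,e^{-h}\,d\psi=\int a_jG\,e^{-h}\,d\psi .
\]
A change of variables by $F_j$, together with $\Lambda(a)-\Lambda(-a)=a$, gives
\[
\int\Lambda(a_j)(G\circ F_j-G)\,e^{-h}\,d\psi=-\int a_jG\,e^{-h}\,d\psi .
\]
Thus $\int\mathcal AG\,e^{-h}\,d\psi=0$ on a core. This is equivalent to invariance~\cite[Prop.~4.9.2]{ek}.

\subsection{Proof of Remark~\ref{rem:metrics}}

We use the original units and run the method with an accuracy $\varepsilon'$ chosen below. In both cases $\ln(1/\varepsilon')=O(\ln Z)$.

\emph{Total variation.} Each node adds independent $\cN(0,s^2I)$ noise to its output. By \eqref{eq:main}, the result is within $\varepsilon'+\varepsilon'/(2s\sqrt L)$ of $\pi*\cN(0,s^2I)$.

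Since $\E_\pi\nabla f=0$, the relative entropy between $\pi$ and its shift by $w$ is at most $L\|w\|^2/2$. By Pinsker's inequality, $\pi*\cN(0,s^2I)$ is therefore within $s\sqrt{Ld}/2$ of $\pi$. Taking $s=\varepsilon/\sqrt{Ld}$ and $\varepsilon'=\varepsilon^2/(4\sqrt d)$ makes the total at most $\varepsilon$.

\emph{Wasserstein distance.} Each node applies the projection $\Pi$ onto the ball with center $x^0$ and radius $6Z/\sqrt\mu$. As in the proof of Theorem~\ref{thm:main},
\[
\E\|X-x^0\|\le\sqrt{d/L}+\sqrt{2H_0/\mu}\le3Z/\sqrt\mu .
\]
Integrating \eqref{eq:conc} then gives
\[
\E\|X-\Pi X\|^2\le\tfrac2\mu e^{-9Z^2/2}\le\tfrac{\varepsilon^2}{4\mu}.
\]
By \eqref{eq:main}, $\E\|\Pi x_i-\Pi X\|^2\le145Z^2\varepsilon'/\mu$. For $\varepsilon'=\varepsilon^2/(580Z^2)$, the triangle inequality yields $W_2(\Pi x_i,\pi)\le\varepsilon/\sqrt\mu$.

\end{document}
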